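# Countability of the singular set for axially symmetric stationary harmonic maps into the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary harmonic maps from a Euclidean three-dimensional ball to the round two-sphere that are axially symmetric, with any winding number $k\ge1$. We show that, outside a locally finite set, every singular point is isolated and has a standard tangent map of degree $\pm k$. The singular set is thus countable. This proves the codimension three conjecture in this class, with no assumption of minimality, stability or small energy.

The main point is that nested bubbles of alternating orientations, concentrating along the axis, cannot collapse at a point. We deduce this from a maximum principle for a stream function of the stress-energy tensor, by induction on the number of bubbles.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^3$. A map $u\in H^1(B,\mathbb S^2)$ is *weakly harmonic* if
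$$-\Delta u=|\nabla u|^2u. \tag{1.1}$$
It is *stationary* if, in addition,
$$\int_B\Big(|\nabla u|^2\operatorname{div}X-2\sum_{i,j}\partial_iu\cdot\partial_ju\;\partial_iX_j\Big)=0\qquad\forall X\in C_c^\infty(B,\mathbb R^3). \tag{1.2}$$
We are interested in the size of $\operatorname{Sing}u$, the complement of the largest open set on which $u$ is smooth.

For energy minimizers on an $n$-dimensional domain, the singular set has dimension at most $n-3$, and is discrete if $n=3$ [19]. Minimizing tangent maps from $\mathbb R^3$ to $\mathbb S^2$ were classified in [3]. At the other extreme, solutions of (1.1) can be discontinuous everywhere [18].

For stationary maps, Evans [6] and Bethuel [2] proved that $\mathcal H^{n-2}(\operatorname{Sing}u)=0$. The *codimension three conjecture* asserts that the dimension is at most $n-3$, as for minimizers (see the introduction of [15]). The obstacle is that the energy of a sequence of stationary maps can concentrate on a set of codimension two, in the form of harmonic spheres [11, 12, 15]. Lin [11] obtained the dimension bound when the target carries no such spheres.

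Recently, Jiang, Li and Yu [10] constructed stationary harmonic maps with singular sets of dimension $n-2$. The conjecture can therefore only hold under additional assumptions. For the model problem (1.1)–(1.2), we know of no earlier improvement of the bound of Evans, even with symmetry.

Write $r=|x_1+ix_2|$ and $z=x_3$, and fix an integer $k\ge1$. The map $u$ is *$k$-axially symmetric* if
$$u(x)=\Big(\Big(\frac{x_1+ix_2}{r}\Big)^k\sin\phi(r,z),\ \cos\phi(r,z)\Big)\in\mathbb C\times\mathbb R \tag{1.3}$$
for a real function $\phi$.

This classical symmetry keeps the main difficulty, since any number of bubbles can concentrate along the axis. It allows solutions of (1.1) that are singular along a whole segment [17]. Symmetric *minimizers* of the relaxed energy have isolated singularities. This is due to Hardt, Lin and Poon [9] for $k=1$, and to Dai, Wang and Wang [5] for larger $k$; see also [14]. These proofs use energy competitors, which are not available for a map that is only stationary.

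Let $\theta\in(0,\pi)$ be the angle between $x$ and the positive axis, and set
$$\Phi=2\arctan\big(\tan^k(\theta/2)\big).$$
We call *standard* the four maps (1.3) with $\phi=\pm\Phi$ or $\phi=\pi\pm\Phi$. For $k=1$, one of them is $x/|x|$.

**Theorem 1.** *Let $u\in H^1(B,\mathbb S^2)$ be a $k$-axially symmetric stationary harmonic map. There is a set $F$, locally finite in $B$, with the following property. Every $a\in\operatorname{Sing}u\setminus F$ is an isolated point of $\operatorname{Sing}u$, and $u(a+\rho\,\cdot)$ converges to a standard map as $\rho\to0$, in $H^1_{\rm loc}(\mathbb R^3)$ and in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$.*

*In particular, $\operatorname{Sing}u$ is at most countable and has Hausdorff dimension zero.*

In two natural cases the conclusion is stronger.

**Theorem 2.** *Let $u$ be as in Theorem 1. Then $\operatorname{Sing}u$ is locally finite under either of the following assumptions:*

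1. *$\sin\phi\ge0$. In this case one can take $F=\emptyset$.*
2. *$u$ takes the same value at all regular points of the axis.*

In general, we do not exclude that standard singularities accumulate at a point of $F$. We make no claim about maps without symmetry.

The following heuristic picture guides the proof. Where $0<\phi<\pi$, the bubbles along the axis are nested and have alternating orientations. If $z$ is viewed as time, their scales follow an approximate Hamiltonian system. Its Hamiltonian is positive, because all the interactions have the same sign. On the other hand, it has to vanish where all the scales collapse.

We cannot follow the scales themselves, since the bubbles may collide and create further singularities. We work instead with two functions $P_\pm$ that obey an exact maximum principle. They combine the conservation law for translations in $z$ with the classical Bogomolny factorization of the energy.

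Three of the tools have precedents. A maximum principle for an analogous function, the Weyl conformal factor, is the key to the black hole uniqueness theorem of Han, Khuri, Weinstein and Xiong [8]. A reduction to regions where $0<\phi<\pi$, through a finite count of contact points, appears in [5] for minimizers. The chain of points in Lemma 4.2 adapts the usual proof of the Carleson estimate [4].

Section 2 introduces $P_\pm$ and describes blow-up limits. Section 3 constructs $F$. Section 4 proves the positivity of the Hamiltonian, and Section 5 rules out collapse. Some routine verifications are left to the appendix.

## 2. Preliminaries

### 2.1. Notations and known results

Let $\mathbb H=\{(r,z):r>0\}$, and identify the axis $\partial\mathbb H$ with $\mathbb R$. We write $D_\rho(a)\subset\mathbb H$ for the half-disc of radius $\rho$ centered at the axis point $a$, and $D_\rho=D_\rho(0)$. Polar coordinates are $r=\rho\sin\theta$, $z=\rho\cos\theta$. The constants $C$ and $N$ may change from line to line.

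The operator
$$\Delta_n=\partial_r^2+\frac{n-2}{r}\partial_r+\partial_z^2$$
is the Laplacian on axisymmetric functions in $\mathbb R^n$. We set $d=2k+3$, so that $\Delta_d(r^{-k}f)=r^{-k}(\Delta_3-k^2r^{-2})f$.

We use the following facts on harmonic maps (see [2, 6, 13, 16]):

- A continuous weakly harmonic map into $\mathbb S^2$ is real analytic.
- If $u$ is stationary and $\rho^{-1}\int_{B_\rho}|\nabla u|^2$ is below a universal constant, then $u$ is smooth on $B_{\rho/2}$, with scale-invariant bounds on all derivatives ($\varepsilon$-regularity). Consequently $\mathcal H^1(\operatorname{Sing}u)=0$.
- A stationary map satisfies the monotonicity formula (2.2) below.

Let $u$ be as in Theorem 1, and nonconstant. By symmetry, $\operatorname{Sing}u$ is a closed null subset of the axis. We can choose $\phi$ analytic for $r>0$, and then
$$\Delta_3\phi=\frac{k^2}{r^2}\sin\phi\cos\phi. \tag{2.1}$$
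Near a regular point of the axis, $\phi=j\pi+r^kv(r^2,z)$ with $j\in\mathbb Z$ and $v$ analytic. The bubbles are the solutions
$$\beta_c=2\arctan(cr^k),\qquad c\ge0.$$

Define
$$e=|\nabla\phi|^2+\frac{k^2\sin^2\phi}{r^2},\qquad E(a,\rho)=\frac1\rho\int_{D_\rho(a)}e\,r\,dr\,dz.$$
In polar coordinates centered at $a$, the monotonicity formula reads
$$E(a,\rho_2)-E(a,\rho_1)=2\int_{\rho_1<\rho<\rho_2}\frac{(\partial_\rho\phi)^2}{\rho}\,r\,dr\,dz. \tag{2.2}$$
Thus $E$ is locally bounded and has a limit $E(a)$ as $\rho\to0$. The point $a$ is regular if and only if $E(a)=0$. Interior estimates for (2.1) give $r^j|\nabla^j\phi|\le C_j$ for $j\ge1$, locally up to the axis.

For $n\ge3$, the axis is a polar set in $\mathbb R^n$. Nonnegative superharmonic functions extend across it, and it can be ignored in the maximum principle for bounded functions [1].

We also use the local maximum principle with a small exponent [7, Theorem 9.20]. Let $v$ be nonnegative and subharmonic in the unit ball of $\mathbb R^n$, or let $v$ solve $\Delta v=b\cdot\nabla v$ there with $|b|\le1$. Then
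$$|v|\le Ar^{-N}\ \text{ in the unit ball}\quad\Longrightarrow\quad |v|\le C_NA\ \text{ in the ball of radius }1/2. \tag{2.3}$$

### 2.2. The stream function

By (2.1), there is a function $\Psi$ such that
$$\Psi_r=r(e-2\phi_z^2),\qquad \Psi_z=2r\phi_r\phi_z.$$
Since $|\nabla\Psi|\le re$, it is locally in $W^{1,1}$ up to the axis. Taking $X=\chi(r,z)(0,0,1)$ in (1.2) gives $\int(\Psi_r\chi_z-\Psi_z\chi_r)\,dr\,dz=0$. Hence the trace of $\Psi$ on the axis is constant, and we normalize it to be zero. For regular $z$,
$$\Psi(r,z)=\int_0^r(e-2\phi_z^2)(s,z)\,s\,ds. \tag{2.4}$$

Set
$$P_\pm=\Psi\pm2k\cos\phi,\qquad A_\pm=\phi_r\mp\frac{k\sin\phi}{r}.$$
Then (see §A.1)
$$\nabla P_\pm=r\big(A_\pm^2-\phi_z^2,\ 2A_\pm\phi_z\big),\qquad |\nabla P_\pm|=r\big(A_\pm^2+\phi_z^2\big), \tag{2.5}$$
$$\Delta_2P_\pm=-\frac{1\pm2k\cos\phi}{r}\,|\nabla P_\pm|. \tag{2.6}$$
We read (2.6) as a linear equation whose drift is bounded by $(2k+1)/r$. The maximum principle holds for it on compact subsets of $\mathbb H$. Harnack's inequality and the gradient estimate hold, with uniform constants, on discs of radius $r/2$ centered at $(r,z)$.

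### 2.3. Blow-up limits

A *blow-up sequence* is a sequence
$$\phi_n(r,z)=j_n\pi\pm\phi(\rho_nr,\ a_n+\rho_nz),$$
where $\rho_n\to0$, the $a_n$ stay in a compact subset of $(-1,1)$, and $\phi_n(1,0)$ is bounded. The associated quantities are denoted by $e_n,E_n,\Psi_n,\dots$ The function $\Psi_n$ is the rescaling of $\Psi$, with no multiplicative factor.

We pass to subsequences without further mention. By the energy bound and (2.4), $\phi_n\to\phi_\infty$ and $\Psi_n\to\Psi_\infty$ in $C^\infty_{\rm loc}(\mathbb H)$. Convergence of functions is meant in this sense unless stated otherwise.

The next lemma is a symmetric form of the energy identity of [12].

**Lemma 2.1.** *Assume that the map associated with $\phi_\infty$ is smooth near a compact interval $I$ of the axis. Then*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\int_I\int_0^\delta(\partial_z\phi_n)^2\,r\,dr\,dz=0. \tag{2.7}$$
*Moreover, there is an integer $m\ge0$ such that $\Psi_\infty=4km$ on $I$. Near $I$, the measures $e_n\,r\,dr\,dz$ converge to the sum of $e_\infty\,r\,dr\,dz$ and the measure $4km\,dz$ on the axis.*

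*Proof.* Take $X=\chi(r/\delta)\zeta(z)(x_1,x_2,0)$ in (1.2), where $\chi,\zeta$ are cut-off functions. The terms in which they are not differentiated add up to $2\chi\zeta(\partial_z\phi_n)^2$. The integral of the other terms is bounded by $C\delta$ plus $C$ times the energy in $\{\delta<r<2\delta,\ z\in\operatorname{supp}\zeta\}$. This gives (2.7).

The function $\Psi_\infty$ is $C^1$ up to $I$ and equals a constant $c$ there. By (2.4) and (2.7), the part of the limit measure carried by the axis is $c\,dz$.

The function $\partial_z\phi_n$ solves a linear equation with potential $O(r^{-2})$. By Caccioppoli's inequality, (2.7) also holds with $r\,\partial_z^2\phi_n$ in place of $\partial_z\phi_n$. Let $\delta_n\to0$ slowly enough. We can then choose regular points $z_n\in I$ such that $y_n(\tau)=\phi_n(\delta_ne^\tau,z_n)$ satisfies
$$\begin{gathered}
y_n''-k^2\sin y_n\cos y_n\to0\ \text{ in }L^2(-\infty,0),\\
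\int_{-\infty}^0\big(y_n'^2+k^2\sin^2y_n\big)\to c,\qquad |\sin y_n(0)|+|y_n'(0)|\to0.
\end{gathered} \tag{2.8}$$
By §A.2, $c$ is a nonnegative integer multiple of $4k$. ∎

**Lemma 2.2.** *Assume that $E_n(0,R)-E_n(0,1/R)\to0$ for every $R>1$. Then Lemma 2.1 applies on both half-axes with the same $m$, and one of the following holds for some $j\in\mathbb Z$:*

- *(even case) $\phi_\infty=j\pi$ and $E_n(0,1)\to8km$;*
- *(odd case) $\phi_\infty=j\pi\pm\Phi$ and $E_n(0,1)\to8km+4k$.*

*In both cases, $P_{\pm,\infty}\le4km+2k$.*

*Proof.* By (2.2), $\phi_\infty=y(\tau)$ with $\tau=\log\tan(\theta/2)$. The function $y$ is a finite energy solution of $y''=k^2\sin y\cos y$. It is therefore either $j\pi$ or a kink $j\pi\pm2\arctan e^{k(\tau-\tau_0)}$, whose energy is $2\int y'^2=4k$. In both cases the limit map is smooth away from the origin.

A computation gives $\partial_\tau\Psi_\infty=-2\tanh\tau\;y'^2$. The values of $\Psi_\infty$ on the two half-axes thus differ by less than $4k$. By Lemma 2.1 they are equal, and for a kink this forces $\tau_0=0$. The limits of $E_n(0,1)$ follow, since the bound on $E_n$ excludes a mass at the origin.

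Finally, $|\partial_\tau(2k\cos y)|=2y'^2$. So $P_{\pm,\infty}$ are monotone in $\tau$, and their limits at $\pm\infty$ belong to $\{4km-2k,\,4km+2k\}$. ∎

The possible limits in Lemma 2.2 form a discrete set. By continuity in $\rho$, at each axis point $a$ the functions $\phi(\rho r,a+\rho z)$ have a unique limit as $\rho\to0$. We call it the *tangent* at $a$. Also, $E(a)\in4k\mathbb Z$.

The lemma also shows that $\phi$ is locally bounded up to the axis. Indeed, there are $R,\epsilon>0$ such that, for small $\rho$ and locally uniformly in $a$,
$$\operatorname{dist}\big(\phi(\rho,a),\tfrac\pi2\mathbb Z\big)\ge\tfrac\pi8\quad\Longrightarrow\quad E(a,R\rho)-E(a,\rho/R)\ge\epsilon.$$
The set of such $\rho$ has bounded logarithmic measure. Since $r|\phi_r|\le C$, the function $\phi(\cdot,a)$ can cross only a bounded number of the values $\frac\pi4+\frac\pi2\mathbb Z$.

### 2.4. Necks

A *neck of order $m$* is a blow-up sequence such that $\phi_n\to0$ and $\Psi_n\to4km$. It describes the region just outside $m$ bubbles. We define
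$$Q^m=P_-+2k-4km,\qquad H^m=4km+2k-P_+,$$
and omit the index $m$ when it is clear. The function $H$ plays the role of the Hamiltonian. We have
$$Q^m+H^m=4k(1-\cos\phi),\qquad Q^{m+1}[\phi]=-H^m[\pi-\phi]. \tag{2.9}$$

**Lemma 2.3.** *Let $(\phi_n)$ be a neck of order $m$, and let $R>0$. For large $n$, we have $\limsup_{p\to a}Q_n(p)\le0$ at every axis point $a\in[-R,R]$. Moreover, $\limsup_n\sup_{D_R}Q_n\le0$.*

*Proof.* **Step 1** (Tangents). We show that, for large $n$, we have $Q\le0$ on the tangent of $\phi_n$ at every $a\in[-4R,4R]$.

By Lemma 2.1, $E_n(a,1)\to8km$ uniformly, so $E_n(a)\le8km$ for large $n$. If the inequality is strict, Lemma 2.2 gives $P_-\le4k(m-1)+2k$ on the tangent, which is the claim.

Suppose that $E_n(a_n)=8km$. Then the rescalings of $\phi_n$ at $a_n$, by any factors $\rho_n\le1$, fall in the even case of Lemma 2.2. Hence $\sup_{\rho\le1}|\sin\phi_n(\rho,a_n)|\to0$. Since $\phi_n(1,a_n)\to0$, the tangent is the constant $0$ for large $n$, and $Q=0$ on it.

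**Step 2** (Boxes). By a box we mean a rectangle whose base lies on the axis. Its three other edges are its sides. By (2.5),
$$Q(r,z)\le Q(\delta,z)+\int_0^\delta\phi_z^2(s,z)\,s\,ds\qquad(r\le\delta).$$
We use (2.7) to choose the two sides that meet the axis, and obtain two facts:

- For fixed large $n$ and $\epsilon>0$, each $a\in[-4R,4R]$ is the center of the base of arbitrarily small boxes with $Q_n\le\epsilon$ on their sides. This uses Step 1.
- There are boxes containing $D_R$, with base in $[-3R,3R]$, such that $Q_n\le o(1)$ on their sides.

Let $\mathcal R$ be any box with base in $[-3R,3R]$, and let $p\in\mathcal R$. Cover the closed base of $\mathcal R$ by the open bases of finitely many small boxes whose closures avoid $p$. The rest of $\mathcal R$ is relatively compact in $\mathbb H$, so the maximum principle gives
$$Q_n(p)\le\max\Big(\epsilon,\ \sup_{\partial\mathcal R\cap\mathbb H}Q_n\Big).$$
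Both assertions follow. ∎

## 3. Reduction to one-sided maps

Let $F$ be the set of axis points $a$ such that, for some $j\in\mathbb Z$, the function $\phi-j\pi$ takes both signs in every half-disc centered at $a$.

**Proposition 3.1.** *The set $F$ is locally finite. If $a\notin F$, then $j\pi<\phi<(j+1)\pi$ on some half-disc centered at $a$, for some $j\in\mathbb Z$.*

We first prove a maximum principle.

**Lemma 3.2.** *Let $D=D_\rho(a)$ with $|a|+\rho<1$. There is no nonempty open set $U\subset D$ such that $\phi>j\pi$ in $U$ and $\phi=j\pi$ on $\partial U\cap\mathbb H$. The same holds with $\phi<j\pi$.*

*Proof.* Since $\phi$ is bounded, we can increase $j$ and shrink $U$ so that $\phi\le(j+1)\pi$ in $U$. Set $\chi=(j+1)\pi-\phi$ in $U$, and $\chi=\pi$ in $\mathbb H\setminus U$. Let $c\in[0,\infty)$ be the largest number such that $\chi\ge\beta_c$, and let $v=r^{-k}(\chi-\beta_c)$.

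The function $s-\sin s\cos s$ is nondecreasing, so $\Delta_dv\le0$ in $U$. For the same reason, $r^{-k}(\pi-\beta_c)$ is $\Delta_d$-superharmonic in $\mathbb H$. It lies above $v$ and equals $v$ outside $U$. Thus $v$ is superharmonic in $\mathbb R^d$ away from the axis, and it extends across the axis.

Since $v\ge0$ and $v\not\equiv0$, we get $v\ge2\epsilon>0$ on the bounded set $U$. Then $\chi\ge\beta_{c+\epsilon}$, which contradicts the choice of $c$. ∎

*Proof of Proposition 3.1.* Choose $D=D_\rho(a)$ such that $a\pm\rho$ are regular, and fix $j$. The function $\phi-j\pi$ is analytic on the closed semicircle bounding $D$, so the subset of the semicircle where it is nonzero has finitely many components. By Lemma 3.2, each component of $D\cap\{\phi\ne j\pi\}$ is adjacent to one of them. Hence $\phi-j\pi$ has finitely many nodal domains in $D$.

Let $b$ be a point of the open base of $D$ in the closure of a nodal domain $U$. Applying the same finiteness in half-discs shrinking to $b$, we obtain nested connected open subsets of $U$ that shrink to $b$. Thus $b$ is the endpoint of an arc in $U$.

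Suppose that three such points $b_1<b_2<b_3$ lie in the closures of two distinct nodal domains $U$ and $V$. Join $b_1$ to $b_3$ by an arc in $U$ and by an arc in $V$. These arcs are disjoint, so one of them, say the first, separates $b_2$ from the other in $\overline{\mathbb H}$. Then $b_2\notin\overline V$, a contradiction.

Each pair of nodal domains therefore accounts for at most two points of $F$. Only finitely many $j$ occur, since $\phi$ is bounded. Hence $F$ is locally finite.

If $a\notin F$, then $j\pi\le\phi\le(j+1)\pi$ near $a$ for some $j$. The inequalities are strict by the strong maximum principle. ∎

## 4. Maps close to a stack of bubbles

### 4.1. Setting

In Sections 4 and 5.1–5.3 we work at a point outside $F$. We move it to the origin and assume that $0<\phi<\pi$ nearby. All blow-up sequences are now rescalings of $\phi$ or $\pi-\phi$ whose centers tend to $0$.

Harnack's inequality for (2.1) and (2.5) give
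$$r^j|\nabla^j\phi|\le C_j\phi,\qquad |\nabla Q|+|\nabla H|\le C\phi^2/r. \tag{4.1}$$
For a neck we write $\epsilon_n=\phi_n(1,0)$. By (4.1), $\phi_n\le C_R\,\epsilon_nr^{-N}$ on $D_R$. We say that the neck is *growing* if $\phi_n/\epsilon_n\to r^k$.

A *plateau of order $m\ge1$* is a blow-up sequence, together with positive numbers $\delta_n\to0$, such that:

- $Q^m_n(1,0)/\delta_n\to1$;
- for each $R$ and all large $n$, we have $Q^m_n\le\delta_n$ on $D_R$, and $\limsup Q_n^m\le0$ at every axis point of $[-R,R]$.

A plateau would describe bubbles with a negative Hamiltonian.

**Proposition 4.1.** *There is no plateau of any order.*

The proof is by induction. In §4.2 and §4.3 we fix $m\ge1$ and **assume that there is no plateau of order $m$**. The induction is closed in §4.4, after which Lemmas 4.2 and 4.3 hold for every $m\ge1$.

### 4.2. Linear limits

**Lemma 4.2.** *Let $(\phi_n)$ be a neck of order $m$ such that $Q_n(1,0)\ge-C\epsilon_n^2$. Along a subsequence, there are $\alpha,\lambda,K\ge0$ such that*
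$$\frac{\phi_n}{\epsilon_n}\to\alpha r^k+\lambda r^{-k},\qquad \frac{H_n}{\epsilon_n^2}\to K+4k\alpha\lambda+2k\lambda^2r^{-2k}.$$

*Proof.* **Step 1** (Growth of positive values). Fix $R>1$. We claim that there are $\kappa>0$ and $M>1$ with the following property for large $n$. If $p=(r,z)\in D_{2R}$, $r\le\kappa$ and $Q_n(p)>0$, then some $p'\in D_{Mr}(z)$ satisfies
$$Q_n(p')\ge(1+\kappa)Q_n(p).$$
Otherwise, take counterexamples $p_i$ with $M=i$ and $\kappa=i^{-2}$, and rescale so that $p_i$ becomes $(1,0)$. By Lemma 2.3, this gives a plateau of order $m$.

**Step 2** (Behavior at the axis). Let $\sigma_n=\max(\epsilon_n^2,|Q_n(1,0)|)$. By (4.1), $|Q_n|\le C\sigma_nr^{-N}$ on $D_{2R}$.

Suppose that $Q_n(p_0)\ge\eta\sigma_n$ for some $\eta>0$ and $p_0=(r_0,z_0)\in D_R$. As long as Step 1 applies, it gives points $p_i=(r_i,z_i)$ such that
$$Q_n(p_i)\ge(1+\kappa)^i\eta\sigma_n,\qquad |z_{i+1}-z_i|\le Mr_i,\qquad r_i\le\min\big(M^ir_0,\ C_\eta(1+\kappa)^{-i/N}\big).$$
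The sum over $i$ of the last bound tends to $0$ with $r_0$. So if $r_0$ is small, independently of $n$, the construction never stops. This is impossible, because $Q_n$ is bounded above by Lemma 2.3.

Hence the limit $q$ of $Q_n/\sigma_n$ satisfies
$$\limsup_{r\to0}q(r,z)\le0,\quad\text{locally uniformly in }z. \tag{4.2}$$
If $\sigma_n/\epsilon_n^2\to\infty$, then (4.1) and the hypothesis give $q\equiv1$, which contradicts (4.2). We may therefore replace $\sigma_n$ by $\epsilon_n^2$.

**Step 3** (Identification of the limit). The limit $f>0$ of $\phi_n/\epsilon_n$ satisfies $\Delta_d(r^{-k}f)=0$ in $\mathbb H$. By the Riesz decomposition in $\mathbb R^d$,
$$r^{-k}f=\alpha+\int_{\mathbb R}\frac{d\varsigma(y)}{(r^2+(z-y)^2)^{k+1/2}},$$
with $\alpha\ge0$ and a nonnegative measure $\varsigma$. Set $\mu=r^kf$. As $r\to0$, the functions $\mu(r,\cdot)$ converge in the sense of distributions to a fixed positive multiple of $\varsigma$.

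Passing to the limit in (2.5) and (2.6), we find
$$q_r=r^{1-2k}(\mu_r^2-\mu_z^2),\qquad q_z=2r^{1-2k}\mu_r\mu_z,\qquad \Delta_2q=(2k-1)r^{-2k}|\nabla\mu|^2.$$
Thus $q$ is subharmonic, and by (4.2) it is bounded above on every $D_R$. The Green potential of $\Delta_2q$ in $D_R$ is therefore finite. The Green function with a fixed pole is at least $cr$ on $D_{R/2}$, so
$$\int_{D_{R/2}}r^{1-2k}|\nabla\mu|^2\,dr\,dz<\infty.$$

Since $r^{1-2k}$ is not integrable at $0$, we have $\mu_z(r_i,\cdot)\to0$ in $L^2_{\rm loc}$ along some sequence $r_i\to0$. Hence $\varsigma$ is a multiple of $dy$, and $f=\alpha r^k+\lambda r^{-k}$.

It follows that $q=2k\alpha^2r^{2k}-K$, and $K\ge0$ by (4.2). By (2.9), the limit of $H_n/\epsilon_n^2$ is $2kf^2-q$. ∎

### 4.3. Lower bound for the Hamiltonian

We now omit the index $n$. For a neck, set
$$t=\tan(\phi/2),\qquad G=2t(1,0),\qquad w=\frac{2t}{Gr^k}.$$
The neck is growing exactly when $w\to1$. By §A.1,
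$$\Delta_dw=b\cdot\nabla w,\qquad b=\sin\phi\,\Big(\nabla t+\frac{kt}{r}(1,0)\Big),\qquad (A_+,\phi_z)=\frac{Gr^k\nabla w}{1+t^2}. \tag{4.3}$$
At points of $D_3$ where $w\le2$, (4.1) and (4.3) give
$$|b|\le CG^2,\qquad r|\nabla w|\le C,\qquad |\nabla H|\approx G^2r^{2k+1}|\nabla w|^2. \tag{4.4}$$

**Lemma 4.3.** *For a growing neck of order $m$, there are positive sequences $\ell$ and $r_*$ such that*
$$r_*\to0,\qquad \ell/r_*\to0,\qquad r_*^{2k+2}\le\ell^{2k},$$
*and:*

1. *$w<2$ for $|z|\le1$ and $\ell<r\le2$;*
2. *$\liminf\, H(r_*,0)/(G^2\ell^{2k})\ge4k$;*
3. *$\liminf\, H(R\ell,0)/(G^2\ell^{2k})\ge4k-CR^{-2k}$ for each $R\ge2$.*

We will use the following decomposition, proved in §A.3.

**Claim 4.4.** *Let $\varrho\in\{1,3\}$, and let $\mathbf B$ be the ball of radius $\varrho$ centered at the origin of $\mathbb R^d$. Let $h=h(z)\in(0,1]$ be $1$-Lipschitz, and assume that $w\le2$ on $\mathbf B\cap\{r\ge h\}$. For large $n$, there are axisymmetric functions $w_1,w_2$ on $\mathbf B$ such that:*

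- *$\tilde w=w_1+w_2$ equals $w$ for $r\ge2h$, and $|\tilde w|+h|\nabla\tilde w|\le C$;*
- *$\Delta_dw_1=\tilde b\cdot\nabla w_1$ in $\mathbf B$, with $|\tilde b|\le1$;*
- *$\|w_2\|_{L^1(\mathbf B)}\le C\sup h^{2k}$, and*
$$|\nabla w_2(X)|\le C\int_{\mathbf B\cap\{r\le2h\}}\frac{dY}{h^2\,|X-Y|^{d-1}}. \tag{4.5}$$

*The part of the integral where $\ell\le h\le4\ell$ is at most $C\ell^{2k}r^{-2k-1}$, where $r$ is the distance from $X$ to the axis.*

*Proof of Lemma 4.3.* **Step 1** (Choice of the scale). For $1\le s\le3$, let
$$L(s)=\sup\{r:\ (r,z)\in\overline{D_3}\cap\mathbb H,\ |z|\le s,\ w(r,z)\ge2\}.$$
Since $w\to1$, we have $L(3)\to0$. Also, $L(1)>0$. Otherwise $\phi\le CGr^k$ on $(0,1)\times(-1,1)$, and by (4.1) the energy there would tend to $0$. This contradicts Lemma 2.1, because $m\ge1$.

The function $L$ is upper semicontinuous. Let $x$ maximize $\sqrt{L(s)}-s$, so that $1\le x\le2$ for large $n$, and set $\ell=L(x)$. Then (1) holds, and $w(\ell,z_1)=2$ for some $|z_1|\le x$. By the choice of $x$, the assumption of Claim 4.4 holds with $\varrho=3$ and
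$$h(z)=\min\Big(L(3),\ \big(\sqrt\ell+(|z|-x)_+\big)^2\Big).$$

**Step 2** (Gradient estimate). We have $w_1\to1$ in $L^1(\mathbf B)$, so $\nabla w_1\to0$ uniformly on compact subsets of $\mathbf B$.

We estimate (4.5) at a point with $|z|\le x$. On the part of the domain where the axial coordinate is at most $x+\sqrt\ell$ in absolute value, we have $\ell\le h\le4\ell$. The remaining part contributes at most
$$C\int_0^3\min\big(L(3),4s^2\big)^{2k}\,s^{-2k-2}\,ds,$$
which tends to $0$ by dominated convergence. Hence there is a sequence $\eta\to0$ such that
$$|\nabla w|\le\eta+C\ell^{2k}r^{-2k-1}\qquad(|z|\le x,\ 2\ell\le r\le1). \tag{4.6}$$

We enlarge $\eta$ so that $\eta\ge\sqrt\ell$, and define $r_*$ by $r_*^{2k+1}=\ell^{2k}/\eta$. Then $\ell/r_*\to0$ and $r_*\le\eta$, so $r_*^{2k+2}\le\ell^{2k}$.

By (4.4) and (4.6),
$$|\nabla H|\le CG^2\big(\eta^2r^{2k+1}+\ell^{4k}r^{-2k-1}\big)$$
in the same region. We integrate this along $r=r_*$, and then in $r$ at fixed $z$. This gives
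$$|H(R\ell,z)-H(r_*,0)|\le CG^2\ell^{2k}\big(\eta+R^{-2k}\big)\qquad(|z|\le x), \tag{4.7}$$
for fixed $R\ge2$ and large $n$. Similarly, $|H(r_*,0)-H(1,0)|\le CG^2$, so $H(r_*,0)\to0$.

**Step 3** (Blow-up at the scale $\ell$). By (4.7), (3) follows from (2). To prove (2), we may assume that $H(r_*,0)\le CG^2\ell^{2k}$.

Consider the sequence $\phi(\ell r,z_1+\ell z)$. Its value at $(1,0)$ is asymptotic to $2G\ell^k$. By (4.1) and (4.7), it is a neck of order $m$, and
$$Q(\ell,z_1)\ge-H(\ell,z_1)\ge-CG^2\ell^{2k}.$$
We apply Lemma 4.2, normalizing by $G\ell^k$. It gives
$$w(\ell r,z_1+\ell z)\to\alpha+\lambda r^{-2k},\qquad \alpha+\lambda=2,\qquad \lim\frac{H(R\ell,z_1)}{G^2\ell^{2k}}\ge4k\alpha\lambda.$$

By (4.6), $|w(R\ell,z_1)-w(1,z_1)|\le\eta+CR^{-2k}$. Thus $\alpha=1$, and so $\lambda=1$. We obtain (2) from (4.7) by letting $R\to\infty$. ∎

### 4.4. Proof of Proposition 4.1

Let $m\ge0$, and if $m\ge1$ assume that there is no plateau of order $m$. Suppose that there is a plateau of order $m+1$.

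**Step 1** (Entering the outermost bubble). Write $Q=Q^{m+1}$. Harnack's inequality for $\delta-Q\ge0$ gives $Q/\delta\to1$. On $(0,1]\times[-1,1]$, consider the function
$$Q/\delta-\sqrt r-z^2.$$
Its supremum tends to $1$, and its upper limit on the axis is at most $0$. So it attains its maximum at a point $p$. Moreover, $p\to(0,0)$ and $Q(p)/\delta\to1$.

At $p$ we have $\Delta_2Q\le\delta(2-r^{-3/2}/4)<0$. By (2.6), this means $2k\cos\phi(p)<1$, and so $\phi(p)>\pi/3$. Rescaling so that $p$ becomes $(1,0)$, we obtain a plateau with $\phi(1,0)>\pi/3$.

**Step 2** (Passing to the next neck). Replace $\phi$ by $\pi-\phi$, and write $H=H^m$. By (2.9), $H+\delta\ge0$ on each $D_R$ for large $n$, and $(H+\delta)/\delta\to0$ locally uniformly.

By (2.5), the limit $\phi_\infty$ satisfies $A_+=\partial_z\phi_\infty=0$. Since $\phi_\infty(1,0)\le2\pi/3$, it equals $\beta_c$ for some $c\in[0,\infty)$. We rescale at the origin by factors tending to $0$ slowly enough. This gives a neck of order $m$ such that
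$$H+\delta\ge0\ \text{ on each }D_R,\qquad \sigma:=H(1,0)+\delta=o(\delta).$$
Harnack's inequality and the gradient estimate for (2.6) yield
$$H+\delta+|\nabla H|\le C\sigma r^{-N}\quad\text{on }D_2. \tag{4.8}$$

**Step 3** (The case $m=0$). By Lemma 2.1 and $\varepsilon$-regularity, the maps converge smoothly to a constant, including on the axis. So $w$ is smooth in the unit ball of $\mathbb R^d$, and $|b|\le1$ in (4.3).

By (4.3) and (4.8), $|\nabla w|\le CAr^{-N}$, where $A=\sqrt\sigma/G$. Hence $|w-w(\frac12,0)|\le CAr^{-N}$. By (2.3) and the interior gradient estimate, $|\nabla w|\le CA$ on $D_{1/4}$.

It follows that $|\nabla H|\le C\sigma$ on $D_{1/4}$, and so $H(0,0)\le-\delta+C\sigma<0$. But $\Psi=\phi=0$ on the axis, so $H(0,0)=0$. This is a contradiction.

**Step 4** (The case $m\ge1$). We have $Q^m(1,0)\ge-H(1,0)>0$, so Lemma 4.2 applies. Since $H(1,0)<0$, it gives $\lambda=0$. Thus the neck is growing. Let $\ell$ and $r_*$ be given by Lemma 4.3, and apply Claim 4.4 with $\varrho=1$ and $h=\ell$.

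For $r\ge2\ell$ we have $|\nabla\tilde w|\le CAr^{-N}$, as in Step 3. For $r\le2\ell$ we have $|\nabla\tilde w|\le C/\ell\le C\ell^{2k}r^{-2k-1}$. Together with (4.5), this gives
$$|\nabla w_1|\le C(A+\ell^{2k})r^{-N}.$$
Arguing as in Step 3, we get $|\nabla w_1|\le C(A+\ell^{2k})$ on $D_{1/4}$. By (4.4) and (4.5),
$$|\nabla H(r,0)|\le C\sigma+CG^2\ell^{4k}r^{-2k-1}\qquad(r_*\le r\le1/4).$$
Integrating, and using (4.8) at $r=1/4$, we find
$$H(r_*,0)\le-\delta+C\sigma+CG^2\ell^{2k}(\ell/r_*)^{2k}\le o(G^2\ell^{2k}).$$
This contradicts Lemma 4.3(2). ∎

## 5. End of the proof

**Proposition 5.1.** *If $0<\phi<\pi$ near an axis point, then the integer $m$ of Lemma 2.2 is zero for the tangent at this point.*

We will contradict Lemma 4.3 by bounding $H$ from above. The upper bound comes from a comparison with a solution that has no bubbles.

### 5.1. Removing the bubbles from a sector

Let $\Sigma=\{\theta<\theta_0,\ \rho<\rho_0\}$, with $\theta_0\le\pi/2$, be a sector such that $0<\phi<\pi$ on $\overline\Sigma\cap\mathbb H$. Let $\Gamma=\{\theta=\theta_0,\ 0<\rho<\rho_0\}$ be its side. Let $g$ be continuous on $\partial\Sigma\cap\mathbb H$, with
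$$0\le g\le\min(\phi,\pi/4),\qquad g=\phi\ \text{ on }\Gamma.$$

**Lemma 5.2.** *There is a solution $\hat\phi$ of (2.1) in $\Sigma$, with boundary values $g$, such that:*

1. *$0\le\hat\phi\le\sup g$, and $\hat\phi$ is $\Delta_3$-subharmonic. It lies below every nonnegative solution whose boundary values are at least $g$. In particular, $\hat\phi\le\phi$.*
2. *If $\hat\phi\le A$ on $D_{2s}(a)\subset\Sigma$, then $\hat\phi+r|\nabla\hat\phi|\le CA(r/s)^{1/2}$ on $D_s(a)$. The associated map is smooth along the axis segment $0<z<\rho_0$.*
3. *Let $\hat\Psi$ be the stream function of $\hat\phi$ that vanishes on this segment. If $\partial_z(\phi+\hat\phi)\le0$ on $\Gamma$, then $\Psi-\hat\Psi$ is nondecreasing in $\rho$ along $\Gamma$.*

*Proof.* The construction and properties (1) and (2) are in §A.4. Let $\nu=(\cos\theta_0,-\sin\theta_0)$ be the outer normal on $\Gamma$. Since $\phi=\hat\phi$ on $\Gamma$, the definition of the stream function gives
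$$\partial_\rho(\Psi-\hat\Psi)=r\,\partial_\nu(\phi-\hat\phi)\,\partial_z(\phi+\hat\phi)\quad\text{on }\Gamma.$$
By (1), $\partial_\nu(\phi-\hat\phi)\le0$. This proves (3). ∎

### 5.2. The even case

Assume that the tangent at the origin is constant and that $m\ge1$. Replacing $\phi$ by $\pi-\phi$ if necessary, we may suppose that the tangent is $0$. Every sequence of rescalings at the origin is then a neck of order $m$. Write $\epsilon(\rho)=\phi(\rho,0)$.

**Step 1** (Reflection). Apply Lemma 5.2 with $\theta_0=\pi/2$, a small $\rho_0$, and
$$g=\min\big(\phi(r,z),\ \phi(r,-z),\ \pi/4\big).$$
By Lemma 5.2(1), $\hat\phi(r,z)\le\phi(r,-z)$, with equality at $z=0$. Thus $\partial_z(\phi+\hat\phi)\le0$ on $\Gamma$.

At distance comparable to $\rho$ from the origin, (4.1) gives $\hat\phi\le\phi\le C\epsilon(\rho)(\rho/r)^N$. By (2.3), $\hat\phi\le C\epsilon(\rho)$ there. Lemma 5.2(2), together with elliptic estimates up to $\Gamma$ and (4.1), then gives $|\nabla\hat\Psi|\le C\epsilon(\rho)^2/\rho$ on the quarter circle of radius $\rho$. Hence $|\hat\Psi(\rho,0)|\le C\epsilon(\rho)^2$.

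In particular, $\Psi-\hat\Psi\to4km$ at the origin along $\Gamma$. By Lemma 5.2(3),
$$Q(\rho,0)\ge\Psi(\rho,0)-4km\ge\hat\Psi(\rho,0)\ge-C\epsilon(\rho)^2.$$
So Lemma 4.2 applies to every sequence of rescalings at the origin.

**Step 2** (All these necks are growing). Let $\gamma(\rho)=\rho\epsilon'(\rho)/\epsilon(\rho)$. Lemma 4.2 shows that, as $\rho\to0$,
$$|\gamma|\le k+o(1),\qquad \rho\gamma'=k^2-\gamma^2+o(1).$$
Suppose that $\liminf_{\rho\to0}\gamma<k$. Then, as $\rho$ decreases, $\gamma$ eventually falls below $-k/2$ and stays there. This gives $\epsilon(\rho)\to\infty$, which is absurd. Hence $\gamma\to k$, and $\lambda=0$ in every limit.

**Step 3** (Contradiction). By Step 2 and (2.5), $\rho|\nabla H(\rho,0)|=o(\epsilon(\rho)^2)$. Also, $H(\rho,0)\to0$, and $\epsilon(\rho)/\sqrt\rho$ is increasing for small $\rho$. Integrating from the origin, we obtain
$$H(\rho,0)=o\big(\phi(\rho,0)^2\big).$$

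Now apply Lemma 4.3 to any sequence of rescalings at the origin. For a fixed large $R$, its parts (1) and (3) give $H(R\ell,0)\ge c_R\,\phi(R\ell,0)^2$ with $c_R>0$. This is a contradiction.

### 5.3. The odd case

Assume now that the tangent is nonconstant and that $m\ge1$. We may suppose that the tangent is $\Phi$.

**Step 1** (Choice of a neck). Let
$$\mathcal B=\{\theta\le\pi/4:\ \tan(\phi/2)\ge3\tan(\Phi/2)\}.$$
This set accumulates at the origin. Otherwise, by (4.1), no energy would concentrate on the positive half-axis. Moreover, $\theta\to0$ on $\mathcal B$ as $\rho\to0$.

We can therefore choose $p_n\in\mathcal B$, with $p_n\to0$, such that
$$\theta\le2\theta(p_n)\quad\text{on }\mathcal B\cap\{\rho\le\rho(p_n)\}. \tag{5.1}$$
Rescale at the origin so that $p_n=(s_n,1)$. Then $s_n\to0$ and $\phi_n\to\Phi$. Choose $\omega_n\to0$ so slowly that:

- $s_n/\omega_n\to0$;
- $\partial_z\phi_n<0$ on $\{\theta=\omega_n,\ \rho\le2\}$;
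- $\phi_n(\omega_nr,1+\omega_nz)$ is a growing neck of order $m$, with $G\sim2^{1-k}\omega_n^k$.

The second condition can be met because $\partial_z\Phi<0$ and the convergence to the tangent holds at all small scales. We omit $n$ again. Let $\ell$ and $r_*$ be given by Lemma 4.3 for this neck, and let
$$\Sigma=\{\theta<\omega,\ \rho<1+\omega\}.$$

At points of $\mathcal B$ with $|z-1|\le\omega$ and $r\le2\omega$, we have $w\ge3-o(1)$. By Lemma 4.3(1), these points satisfy $r\le\omega\ell$. This applies in particular to $p_n$. With (5.1), we conclude that $\theta\le2\omega\ell$ on $\mathcal B\cap\overline\Sigma$. Hence
$$\phi\le4\Phi\quad\text{on }\Sigma':=\overline\Sigma\cap\{\theta\ge2\omega\ell\}. \tag{5.2}$$

**Step 2** (Comparison on the side). Apply Lemma 5.2 with $g=\min(\phi,4\Phi)$. On $\Gamma$, the vector $\nabla(\hat\phi-\phi)$ is a nonnegative multiple of $\nu$. Hence $\hat\phi_z\le\phi_z<0$ there, and $\Psi-\hat\Psi$ is nondecreasing along $\Gamma$.

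For fixed $n$, let $\hat\phi_0$ be a limit of rescalings of $\hat\phi$ at the origin. Then $\Phi-\hat\phi_0$ is nonnegative, bounded and $\Delta_3$-subharmonic in the cone $\{\theta<\omega\}$, and it vanishes on the boundary. Its extension by zero is a bounded subharmonic function in $\mathbb R^3$ that vanishes on a half-space. The mean value inequality on large balls shows that it is zero.

Thus $\hat\phi_0=\Phi$. By Lemma 5.2(2), the rescalings of $\hat\Psi$ converge up to the axis. Therefore $\Psi-\hat\Psi\to4km$ at the origin along $\Gamma$. Setting $\hat H=2k(1-\cos\hat\phi)-\hat\Psi$, we obtain
$$H\le\hat H\quad\text{on }\Gamma. \tag{5.3}$$

**Step 3** (Estimate of the difference). Let $\psi=\phi-\hat\phi\ge0$ and $T=\tan(\theta/2)$. By (5.2),
$$r^2\Delta_3\psi\ge k^2(1-CT^{2k})\psi\quad\text{in }\Sigma'.$$
On functions of $T$, we have $r^2\Delta_3=(T\partial_T)^2$. So $T^{-k}+T^{1-k}$ satisfies the opposite inequality when $\omega$ is small.

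The function $\psi$ vanishes on $\Gamma$ and on the outer arc of $\Sigma'$. It is at most $C(\omega\ell)^k$ on $\{\theta=2\omega\ell\}$. The maximum principle gives
$$\psi\le C(\omega\ell)^{2k}T^{-k}\quad\text{in }\Sigma'.$$

**Step 4** (Contradiction). We now use the coordinates of the neck. In these, $\Gamma$ meets $\{z=0\}$ at a point $(r_0,0)$ with $r_0\to1$. Step 3 and elliptic estimates give
$$\psi+r|\nabla\psi|\le CG\ell^{2k}r^{-k}\quad\text{on }\overline\Sigma\cap\{r\ge r_*,\ |z|\le1/2\}. \tag{5.4}$$

Let $\hat w=2\tan(\hat\phi/2)/(Gr^k)$. By (5.4), $\hat w\to1$ in $C^1$ for $|z|\le1/2$, away from the axis and up to $\Gamma$.

We have $\hat\phi\le CG$. By Lemma 5.2(2) and $\varepsilon$-regularity, the associated maps converge smoothly to a constant near $(0,0)$. So $\hat w$ is there a positive solution in $\mathbb R^d$ of an equation (4.3) with bounded drift. By Harnack's inequality and interior estimates, the convergence $\hat w\to1$ holds in $C^1$ up to the axis as well.

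Let $V=(A_+,\phi_z)$, and define $\hat V$ in the same way from $\hat\phi$. On $z=0$, (4.3) and (5.4) give
$$|\hat V|\le o(1)\,Gr^k\quad(0<r\le r_0),\qquad |V-\hat V|\le CG\ell^{2k}r^{-k-1}\quad(r_*\le r\le r_0).$$
By (2.5), it follows that
$$|\partial_r(H-\hat H)|\le o(G^2\ell^{2k})+CG^2\ell^{4k}r^{-2k-1}\qquad(r_*\le r\le r_0).$$
Since $\hat H$ vanishes on the axis, we also have
$$|\hat H(r_*,0)|\le o(G^2r_*^{2k+2})\le o(G^2\ell^{2k}).$$

Integrating from $r_0$ to $r_*$ and using (5.3), we find $H(r_*,0)\le o(G^2\ell^{2k})$. This contradicts Lemma 4.3(2), and Proposition 5.1 is proved. ∎

### 5.4. Proof of Theorems 1 and 2

Let $F$ be the set of Section 3, and let $a\in\operatorname{Sing}u\setminus F$. By Propositions 3.1 and 5.1, we have $m=0$ at $a$. Since $E(a)>0$, we are in the odd case of Lemma 2.2, so the tangent is standard.

As $m=0$, no energy concentrates on the axis, and the convergence to the tangent is strong in $H^1_{\rm loc}$. By $\varepsilon$-regularity, it is smooth on every annulus centered at the origin. In particular, $u$ is smooth on $\{\rho\le|x-a|\le2\rho\}$ for all small $\rho$. So $a$ is isolated in $\operatorname{Sing}u$. A subset of the axis has at most countably many isolated points, and Theorem 1 follows.

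If $\sin\phi\ge0$, then $F$ is empty. The closed set $\operatorname{Sing}u$ then consists of isolated points, so it is locally finite.

Finally, at a point of $\operatorname{Sing}u\setminus F$, the map $u$ takes opposite poles as values on the two adjacent segments of the axis. Under the second assumption of Theorem 2, we therefore have $\operatorname{Sing}u\subset F$. ∎

## Appendix A. Auxiliary results

### A.1. Two identities

Formula (2.5) follows by completing the square. Write $A=A_+$. By (2.1),
$$A_r+\phi_{zz}=-\frac{1+k\cos\phi}{r}A,\qquad A_z-\phi_{rz}=-\frac{k\cos\phi}{r}\phi_z.$$
Hence
$$\Delta_2P_+=A^2-\phi_z^2+2rA(A_r+\phi_{zz})+2r\phi_z(A_z-\phi_{rz})=-(1+2k\cos\phi)(A^2+\phi_z^2).$$
Changing $k$ to $-k$ gives the formula for $P_-$. This proves (2.6).

In terms of $t=\tan(\phi/2)$, equation (2.1) reads
$$\Delta_3t-\frac{k^2t}{r^2}=\frac{2t}{1+t^2}\Big(|\nabla t|^2-\frac{k^2t^2}{r^2}\Big).$$
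Since $\nabla t-\frac{kt}{r}(1,0)=\frac12Gr^k\nabla w$, we obtain (4.3).

### A.2. Decomposition into kinks

Let $y_n$ satisfy (2.8). Then $y_n'$ is bounded in $H^1$, hence uniformly bounded. The set $\{|\sin y_n|\ge1/2\}$ is therefore covered by a bounded number of unit intervals.

After extraction, these intervals form $m$ groups of bounded diameter, whose mutual distances tend to infinity. Their distance to $0$ also tends to infinity, by the last condition in (2.8). Near each group, a translate of $y_n$ converges modulo $\pi$, in $C^1_{\rm loc}$, to a nonconstant finite energy solution. This solution is a kink, of energy $4k$.

Remove the $R$-neighborhoods of the groups. On each remaining interval, $|y_n-j\pi|\le\pi/6$ for some $j$. Multiply the equation by $y_n-j\pi$ and integrate by parts. The energy on that interval is then bounded by $C$ times the boundary terms, plus $o(1)$. It tends to $0$ as $n\to\infty$ and then $R\to\infty$. Thus $c=4km$.

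### A.3. Proof of Claim 4.4

Since $h$ is $1$-Lipschitz, there is a smooth axisymmetric cut-off $\zeta$ such that $\zeta=0$ for $r\le h$, $\zeta=1$ for $r\ge2h$, and $|\nabla^j\zeta|\le Ch^{-j}$ for $j=1,2$. Set
$$\tilde w=1+\zeta(w-1),\qquad \tilde b=b\,\mathbf 1_{\{r\ge h\}}.$$
By (4.3) and (4.4), $|\tilde b|\le CG^2$, and
$$\mathcal F:=\Delta_d\tilde w-\tilde b\cdot\nabla\tilde w\quad\text{satisfies}\quad|\mathcal F|\le Ch^{-2}\mathbf 1_{\{r\le2h\}}.$$

Let $\mathcal N$ be the Newtonian potential on $\mathbf B$, normalized by $\Delta\mathcal Nf=f$. Let $\mathcal I$ be the integral operator on $\mathbf B$ with kernel $|X-Y|^{1-d}$. It is bounded on $L^1$ and $L^\infty$, and $\mathcal I^2f\le C\,\mathcal If$ for $f\ge0$.

Since $G\to0$, the equation $f=\mathcal F+\tilde b\cdot\nabla\mathcal Nf$ can be solved by a Neumann series. The solution satisfies $\mathcal I|f|\le C\,\mathcal I|\mathcal F|$ and $\|f\|_{L^1}\le C\|\mathcal F\|_{L^1}$. We take $w_2=\mathcal Nf$ and $w_1=\tilde w-w_2$.

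For the last assertion, integrate first in the axial variable. Writing $X',Y'\in\mathbb R^{d-1}$ for the transverse variables, we get the bound
$$C\ell^{-2}\int_{|Y'|\le8\ell}|X'-Y'|^{2-d}\,dY'\le C\ell^{2k}(r+\ell)^{-2k-1}.$$

### A.4. Construction of $\hat\phi$

The constants $0$ and $\sup g$ are a subsolution and a supersolution of (2.1). We solve the Dirichlet problem between them on $\Sigma\cap\{r>\epsilon\}$, with data extending $g$, and let $\epsilon\to0$. This gives $\hat\phi$, and $\Delta_3\hat\phi\ge0$.

Let $\chi\ge0$ be a solution with $\chi\ge g$ on $\partial\Sigma\cap\mathbb H$. The function $\sin s\cos s$ is increasing on $[0,\pi/4]$, so $(\hat\phi-\chi)_+$ is bounded and $\Delta_3$-subharmonic. It vanishes on $\partial\Sigma\cap\mathbb H$, and the axis is polar. Hence it is zero, which proves Lemma 5.2(1).

For Lemma 5.2(2), scale so that $s=1$. We have $\Delta_3\hat\phi\ge\hat\phi/(2r^2)$. For $r\le1/4$, the function $4A(\sqrt r+(z-z_0)^2)$ satisfies the opposite inequality. It is at least $A$ on the sides of the box $(0,\frac14)\times(z_0-\frac12,z_0+\frac12)$.

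Therefore $\hat\phi\le CA\sqrt r$, and the gradient bound follows from interior estimates. The associated map is thus continuous and of locally finite energy along the axis. Since the axis has zero capacity, the map is weakly harmonic, and hence smooth.
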